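\documentclass[12pt]{amsart}

\usepackage{amsthm, amssymb, amsmath}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{observation}[equation]{Observation}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}

\title{Sharp Extension Constants for the Curves $z^m=w^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $C(m,n)$, $2\le m\le n$, be the best constant for extending bounded
holomorphic functions from the curve $z^m=w^n$ to the bidisk. We show
that $C(m,n)$ is at most the Lebesgue constant $\Lambda_m$ of the $m$-th
roots of unity, with equality exactly when $m$ divides $n$. For other
$n$, and fixed $m$, the difference is bounded above and below by decaying
exponentials in $n$. As $m\to\infty$ we have
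$C(m,n)\sim\frac{2}{\pi}\log m$, uniformly in $n$. We also find the best
constant valid for all curves $z^m=B(w)$ with $B$ a Blaschke product, and
we prove an asymptotically sharp von Neumann inequality for operators
with two contractive powers.
\end{abstract}

\maketitle

\section{Introduction}

A bounded holomorphic function on a subvariety of the bidisk $\D^2$
always has a holomorphic extension to $\D^2$, but one usually has to pay
for it with a larger norm. The largest factor by which the norm may be
forced to grow is the \emph{extension constant} of the variety. Two
general theorems describe the ends of its range. Agler and McCarthy
\cite{AM-03} showed, under a polynomial convexity assumption, that the
constant is $1$ only for retracts. (For recent work on the tridisk, where
this is no longer so, see \cite{KM}.) Polyakov and Khenkin \cite{PK}
showed that it is finite for varieties which meet the boundary
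transversally in a suitable sense.

Much less is known about the actual size of the constant. The natural
test cases are the curves
\[
V_{m,n}=\{(z,w)\in\D^2: z^m=w^n\},\qquad 2\le m\le n,
\]
whose only singularity is a point of multiplicity $m$ at the origin.
Write $C(m,n)$ for the extension constant of $V_{m,n}$. Knese \cite{K1}
proved that $5/4\le C(2,3)\le 1+2\sqrt2$. His later extension theorem for
distinguished varieties \cite{K2} gives $C(m,n)\le\sqrt m$. This leaves
the following problem.

\emph{How large is $C(m,n)$? In particular, must it tend to infinity
with the multiplicity $m$, and if so, at what rate?}

The answer is that $C(m,n)\sim\frac2\pi\log m$, whatever $n$ may be (see
theorem \ref{thm:growth}). We compute $C(m,n)$ exactly when $m$ divides
$n$, and up to an error exponentially small in $n/m$ otherwise (see
theorem \ref{thm:main}). We do not obtain an exact value when $m$ does
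not divide $n$. In particular, $C(2,3)$ remains unknown.

The two subsections below describe related questions which these results
answer. Section \ref{section:def} contains the definitions and theorems,
and section \ref{section:roots} contains the one-variable facts we need.
The theorems are proved in the remaining sections.

\subsection{Cyclic covers of the disk}

The curve $V_{m,n}$ belongs to the larger family of $m$-sheeted covers
$z^m=B(w)$, where $B$ is a Blaschke product. The bound $\sqrt m$ of
\cite{K2} applies to these when $B$ is finite, and it does not depend on
$B$. One may therefore ask for the least constant that serves for the
whole family. It turns out to be the Lebesgue constant for polynomial
interpolation at the $m$-th roots of unity (see theorem
\ref{thm:upper}). Thus $\sqrt m$ is optimal for $m=2$ and for no larger
$m$. The extension itself is ordinary Lagrange interpolation in the
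variable $z$. Most of our work goes into finding out how much can be
gained by using a different one.

\subsection{Operators with two contractive powers}

Let $m$ and $n$ be coprime, and let $X$ be a Hilbert space operator for
which $X^m$ and $X^n$ are contractions. The operator $X$ need not be a
contraction, and von Neumann's inequality can fail for it, even for
polynomials in $X^m$ and $X^n$. The dilation theory of this situation for
$(m,n)=(2,3)$ was studied by Dritschel, Jury and McCullough \cite{DJM}.
By a standard argument, the factor by which the inequality can fail is
$C(m,n)$ (see theorem \ref{thm:operator}). Consequently no one constant
works for all two-generator subsemigroups of $\mathbb N$.

\section{Definitions and statements of results}\label{section:def}

Throughout, $\T$ is the unit circle and $2\le m\le n$ are integers.

\begin{itemize}
\item A function on a subvariety $V\subset\D^2$ is \emph{holomorphic} if
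near each point it is the restriction of a holomorphic function of two
variables. The bounded ones form the space $H^\infty(V)$, with supremum
norm $\|f\|_V$.

\item The \emph{extension constant} of $V$ is the least $C$ such that
every $f\in H^\infty(V)$ has an extension $F\in H^\infty(\D^2)$ with
$\|F\|_\infty\le C\|f\|_V$. We do not ask that $F$ depend linearly on
$f$.

\item We put
\[
x_a=\frac{(2a+1)\pi}{2m},\qquad
\Lambda_m=\frac1m\sum_{a=0}^{m-1}\frac1{\sin x_a}.
\]
For example $\Lambda_2=\sqrt2$ and $\Lambda_3=5/3$. Because
$0\le 1/\sin x-1/x\le1$ on $(0,\pi/2]$, we have
$\Lambda_m=\frac2\pi\log m+O(1)$.
\end{itemize}

Our first result is proved in section \ref{section:upper}.

\begin{theorem}[Best constant for cyclic covers]\label{thm:upper}
Let $B$ be a nonconstant Blaschke product, finite or infinite, and let
$V=\{(z,w)\in\D^2:z^m=B(w)\}$. There is a linear extension operator
$E:H^\infty(V)\to H^\infty(\D^2)$ with $\|E\|\le\Lambda_m$. If $B(w)=w^n$
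and $m$ divides $n$, then the extension constant of $V$ equals
$\Lambda_m$.
\end{theorem}

When $m$ does not divide $n$, one can do better than $\Lambda_m$, but
only by a very small amount.

\begin{theorem}[The constant for fixed multiplicity]\label{thm:main}
We have $C(m,n)=\Lambda_m$ if and only if $m$ divides $n$. If $m$ does
not divide $n$, then
\begin{equation}\label{gap}
\gamma_m\,5^{-16mn}\le\Lambda_m-C(m,n)\le20\,\Lambda_m\,2^{-n/(4m)},
\end{equation}
where $\gamma_m>0$ depends only on $m$.
\end{theorem}

For instance, the constants of the cusps $z^2=w^{2k+1}$ are all less than
$\sqrt2$ and converge to $\sqrt2$ exponentially fast. The right side of
\eqref{gap} says nothing when $n$ is close to $m$. The next theorem
covers that range as well.

\begin{theorem}[Growth with the multiplicity]\label{thm:growth}
There is an absolute constant $A_0$ such that for all $3\le m\le n$,
\[
0\le\Lambda_m-C(m,n)\le\frac2\pi\log\Bigl(1+\frac mn\log\log m\Bigr)+A_0.
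\]
In particular, as $m\to\infty$,
\[
C(m,n)=\frac2\pi\log m+O(\log\log\log m)
\]
uniformly in $n\ge m$, and the error is $O(1)$ for $n\ge m\log\log m$.
\end{theorem}

We do not know whether the error is $O(1)$ for all $n$. The lower bounds
on $C(m,n)$ in these two theorems are proved in section
\ref{section:lower}, and the left inequality of \eqref{gap} in section
\ref{section:strict}. The least norm of a linear extension operator lies
between $C(m,n)$ and $\Lambda_m$, so theorem \ref{thm:growth} holds for
it too.

The application to operators is proved in section
\ref{section:operator}.

\begin{theorem}[Von Neumann inequality]\label{thm:operator}
Suppose $m$ and $n$ are coprime. Let $K$ be the least constant such that
\[
\|p(X)\|\le K\sup_{\D}|p|
\]
for all $p\in\mathbb C[\lambda^m,\lambda^n]$ and all Hilbert space
operators $X$ with $\|X^m\|\le1$ and $\|X^n\|\le1$. Then $K=C(m,n)$.
Hence $K<\Lambda_m$, and $K\sim\frac2\pi\log m$ as $m\to\infty$.
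\end{theorem}

\subsection{The structure of the curves}

Let $d=\gcd(m,n)$, $m'=m/d$ and $n'=n/d$. For $c\in\T$, the curve
$z^m=cw^n$ is the union of the $d$ curves $z^{m'}=\eta w^{n'}$ with
$\eta^d=c$. These meet only at the origin, and they are parametrized
bijectively by maps
\begin{equation}\label{param}
p_j(\lambda)=(\alpha_j\lambda^{n'},\lambda^{m'}),\qquad
\alpha_j\in\T,\quad j=1,\dots,d.
\end{equation}
The maximum principle on each of these disks gives the following.

\begin{observation}\label{obs1}
If $F$ is a polynomial, then $\|F\|_{V_{m,n}}$ is the maximum of $|F|$ on
$G=\{(z,w)\in\T^2:z^m=w^n\}$.
\end{observation}

Give the monomial $z^aw^b$ the \emph{weight} $na+mb$. The part of weight
$k$ in the Taylor series of a holomorphic function $F$ on $\D^2$ is
\[
\frac1{2\pi}\int_0^{2\pi}F(e^{int}z,e^{imt}w)e^{-ikt}\,dt .
\]
It is bounded by $\|F\|_\infty$, and it vanishes on $V_{m,n}$ if $F$
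does. If $k<mn$, it has degree less than $m$ in $z$. As $V_{m,n}$ has $m$
points over each $w\ne0$, a part of weight $k<mn$ which vanishes on
$V_{m,n}$ is zero. Thus:

\begin{observation}\label{obs2}
Two holomorphic functions on $\D^2$ which agree on $V_{m,n}$ have the
same Taylor coefficients of weight less than $mn$.
\end{observation}

\section{Polynomials bounded at the roots of unity}\label{section:roots}

That $\Lambda_m$ is the Lebesgue constant of the $m$-th roots of unity
goes back to Gronwall \cite{GR}. For polynomials of degree lower than
$m-1$, the order of magnitude of the corresponding constant was found by
Rakhmanov and Shekhtman \cite{RS}. We need both facts in a more precise
form, so we give proofs.

For an integer $L\ge0$ with $2L+1\le m$, set
\[
P_L(z)=\sum_{a=L}^{m-1-L}\frac{z^{a-L}}{m\sin x_a},\qquad
\Lambda_{m,L}=P_L(1).
\]
The coefficients are positive, so $\Lambda_{m,L}=\max_\T|P_L|$. Also
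$\Lambda_{m,0}=\Lambda_m$.

\begin{lemma}\label{lemma:extremal}
If $z^m=-1$, then $|P_L(z)|\le1$. Moreover
\begin{equation}\label{loss}
\Lambda_m-\Lambda_{m,L}\le\frac2\pi\log(2L+1)+3.
\end{equation}
\end{lemma}

\begin{proof}
Write $z=e^{2iy}$ with $y=x_j$, $0\le j<m$, and note that
$(2a+1)y=(2j+1)x_a$. Up to a unimodular factor, $P_L(z)$ is
$\sum_a e^{i(2j+1)x_a}/(m\sin x_a)$. The substitution $a\mapsto m-1-a$
sends $x_a$ to $\pi-x_a$, so the real parts cancel. Hence
$|P_L(z)|=|t_L|$, where
\[
t_L=\sum_{a=L}^{m-1-L}\frac{\sin (2j+1)x_a}{m\sin x_a}
=\sum_{a\ge L}\beta_a\sin(2a+1)y .
\]
Here $\beta_a=2/(m\sin x_a)$ if $2a+1<m$, $\beta_a=1/m$ if $2a+1=m$, and
$\beta_a=0$ otherwise. This sequence is nonincreasing, and
$\beta_a\le2/(2a+1)$. For $L=0$, the formula for the Dirichlet kernel
gives
\[
t_0=\frac1m\sum_{a=0}^{m-1}\sum_{|k|\le j}e^{2ikx_a}=1 .
\]
The sums
\[
\sigma_k=\sum_{a=0}^{k-1}\sin(2a+1)y=\frac{\sin^2ky}{\sin y}
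\]
satisfy $0\le\sigma_k\le k$. Summing by parts,
\[
t_L=\sum_{k>L}(\beta_{k-1}-\beta_k)\sigma_k-\beta_L\sigma_L .
\]
The sum on the right has nonnegative terms and equals $t_0=1$ when $L=0$,
so it lies in $[0,1]$. So does $\beta_L\sigma_L$. Therefore $|t_L|\le1$.

Finally,
\[
\Lambda_m-\Lambda_{m,L}=\sum_{a<L}\beta_a
\le\sum_{a<L}\Bigl(\frac4{\pi(2a+1)}+\frac2m\Bigr)
\le\frac4\pi\Bigl(1+\frac12\log(2L+1)\Bigr)+1,
\]
which gives \eqref{loss}.
\end{proof}

Given $c\in\T$, call the roots of $z^m=c$ the \emph{nodes} and the roots
of $z^m=-c$ the \emph{midpoints}.

\begin{lemma}\label{lemma:lebesgue}
There are constants $c_m>0$ and $0<\kappa_m<\Lambda_m-1$ with the
following properties. Let $P$ be a polynomial of degree less than $m$
with $|P|\le1$ at the nodes.
\begin{enumerate}
\item[(a)] If $z\in\T$ and $z_0$ is a midpoint nearest to $z$, then
\[
|P(z)|\le\Lambda_m-c_m|z-z_0|^2.
\]
\item[(b)] There is at most one midpoint at which
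$|P|>\Lambda_m-\kappa_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lagrange's formula reads $P(z)=\sum_\zeta P(\zeta)\ell_\zeta(z)$, where
$\zeta$ runs over the nodes and
$\ell_\zeta(z)=\frac1m\sum_{a=0}^{m-1}(z/\zeta)^a$. Write
$z=z_0e^{i\pi v/m}$ with $|v|\le1$, and let
$\mathcal L(v)=\sum_\zeta|\ell_\zeta(z)|$. This function is continuous,
and $\mathcal L(\pm1)=1$. For $|v|<1$ and $u=(1+v)/2$,
\[
\mathcal L(v)=\frac{\sin\pi u}m\sum_{j=0}^{m-1}
\frac1{\sin(\pi(u+j)/m)} .
\]
In particular $\mathcal L(0)=\Lambda_m>1$. Insert Euler's integral
\[
\frac1{m\sin(\pi s/m)}=\frac1\pi\int_0^\infty\frac{y^{s-1}}{1+y^m}\,dy,
\qquad 0<s<m,
\]
sum the geometric series, and substitute $y=e^{2\tau}$. The result is
$\mathcal L(v)=\int_0^\infty\rho_v(\tau)h(\tau)\,d\tau$, where
\[
\rho_v(\tau)=\frac2\pi\cos\frac{\pi v}2\,
\frac{\cosh v\tau}{\cosh\tau},\qquad
h(\tau)=\frac{\tanh m\tau}{\tanh\tau}.
\]
The same computation with $m=1$ shows that $\int_0^\infty\rho_v=1$. The
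function $h$ is strictly decreasing, because
\[
(\log h)'=\frac{2m}{\sinh2m\tau}-\frac2{\sinh2\tau}<0 .
\]

For $0<|v|<1$ the ratio $\rho_v/\rho_0$ is strictly increasing. So
$\rho_v-\rho_0$ changes sign exactly once, from negative to positive, at
some point $\tau_v$. It follows that
\[
\mathcal L(v)-\mathcal L(0)
=\int_0^\infty(\rho_v-\rho_0)\bigl(h-h(\tau_v)\bigr)\,d\tau<0 .
\]
The second derivative of $\rho_v$ in $v$ at $v=0$ is
$(\tau^2-\pi^2/4)\rho_0$, and it has integral zero. Hence
\[
\mathcal L''(0)=\int_0^\infty\Bigl(\tau^2-\frac{\pi^2}4\Bigr)
\bigl(h(\tau)-h(\pi/2)\bigr)\rho_0(\tau)\,d\tau<0 .
\]
Thus $(\Lambda_m-\mathcal L(v))/v^2$ has a positive lower bound on
$0<|v|\le1$. This proves (a).

For (b), rotate so that $c=1$. The admissible polynomials form a compact
set, so it is enough to show that none of them has modulus $\Lambda_m$ at
two midpoints. Suppose $|P(z_0)|=\Lambda_m$. All the numbers
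$\ell_\zeta(z_0)$ are nonzero, so equality in the triangle inequality
determines the values $P(\zeta)$ up to a common unimodular factor. By
lemma \ref{lemma:extremal}, $P(z)$ must be a unimodular multiple of
$P_0(z/z_0)$. Since $P_0$ has positive coefficients, its modulus on $\T$
is largest at the point $1$ only.
\end{proof}

\section{Proof of theorem \ref{thm:upper}}\label{section:upper}

Let $f\in H^\infty(V)$ with $\|f\|_V\le1$. For $0\le a<m$ and $B(w)\ne0$,
define
\[
F_a(w)=\frac1m\sum_{\zeta^m=B(w)}f(\zeta,w)\zeta^{-a}.
\]
This is holomorphic away from the zeros of $B$. Let $w_0$ be such a zero.
Near $(0,w_0)$, $f$ is the restriction of a holomorphic function
$\sum_kg_k(w)z^k$. For $w$ near $w_0$ all the roots $\zeta$ are near $0$,
and
\[
F_a(w)=\sum_{l\ge0}g_{a+lm}(w)B(w)^l,
\]
with uniform convergence. So $F_a$ is holomorphic on $\D$. The definition
shows that $|F_a^mB^a|\le1$. Dividing out a Blaschke factor does not
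change the supremum norm, so $|F_a|\le1$.

Now put
\[
Ef(z,w)=\sum_{a=0}^{m-1}z^aF_a(w).
\]
This depends linearly on $f$, and it equals $f$ on $V$ by Lagrange's
formula and continuity. For almost every $w\in\T$, the functions $F_a$
and $B$ have radial limits at $w$, and $|B(w)|=1$. The limiting
polynomial $Ef(\cdot,w)$ is bounded by $1$ at the roots of $z^m=B(w)$. By
lemma \ref{lemma:lebesgue}(a), it is bounded by $\Lambda_m$ on
$\overline\D$. So for each $z\in\D$, the bounded function $Ef(z,\cdot)$
has boundary values of modulus at most $\Lambda_m$. Hence
$\|E\|\le\Lambda_m$.

Suppose next that $B(w)=w^n$ and that $q=n/m$ is an integer. Let
$z_0=e^{i\pi/m}$, and consider the polynomial
\[
R(z,w)=w^{q(m-1)}P_0\Bigl(\frac z{z_0w^q}\Bigr).
\]
By lemma \ref{lemma:extremal}, $|R|\le1$ on $V_{m,n}$, while
$R(z_0,1)=\Lambda_m$. Every term of $R$ has weight $n(m-1)<mn$. By
observation \ref{obs2}, $R$ is the part of that weight of any extension
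$F$ of $R|_{V_{m,n}}$. Therefore
$\|F\|_\infty\ge\|R\|_\infty\ge\Lambda_m$. \qed

\section{Lower bounds and the proof of theorem \ref{thm:growth}}
\label{section:lower}

If $q=n/m$ is not an integer, the function $R$ above is not
single-valued. We shall take a discontinuous branch of it on the torus
and smooth it along a flow that preserves $G$.

\begin{prop}\label{prop:lower}
Let $L\ge0$ and $N\ge1$ be integers with $2L+1\le m$ and
$4Nm\le(2L+1)n$. Then
\[
C(m,n)\ge(1-10\cdot2^{-N})\,\Lambda_{m,L}.
\]
\end{prop}

\begin{proof}
Let $q=n/m$, $D=m-1-2L$, $z_0=e^{i\pi/m}$ and $P(z)=P_L(z/z_0)$. Then $P$
has degree $D$, it is bounded by $1$ at the $m$-th roots of unity, and
$P(z_0)=\max_\T|P|=\Lambda_{m,L}$. Define a function on $\T^2$ by
\[
\Phi(z,e^{i\theta})=e^{iqD\theta}P(ze^{-iq\theta}),\qquad
-\pi<\theta\le\pi .
\]
We have $|\Phi|\le\Lambda_{m,L}$ everywhere and $|\Phi|\le1$ on $G$. The
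set $G$ is invariant under the flow
\[
U_t(z,w)=(e^{iqt}z,e^{it}w),\qquad t\in\R .
\]

Let $k(t)=\gamma(\sin t/t)^{2N}$, with $\gamma$ chosen so that
$\int_\R k=1$. Its transform $\hat k(s)=\int_\R e^{ist}k(t)\,dt$ vanishes
for $|s|\ge2N$. For $|t|\le N^{-1/2}$ we have
$(\sin t/t)^{2N}\ge(1-t^2/6)^{2N}\ge2/3$, so $\gamma\le3\sqrt N/4$.
Consequently
\begin{equation}\label{tail}
\int_{|t|\ge\pi/2}k(t)\,dt\le\frac{3\sqrt N}4\cdot
\frac{\pi}{2N-1}\Bigl(\frac2\pi\Bigr)^{2N}\le\frac{3\pi}4\,2^{-N}.
\end{equation}

First we construct the function to be extended. On $\T^2$ set
\[
R(z,w)=w^{2N}\int_\R\Phi(U_t(z,w))\,e^{-iqDt}k(t)\,dt .
\]
The function $\Phi$ is continuous off the set $w=-1$, and each orbit
meets that set at countably many times. So $R$ is continuous, by
dominated convergence. The Fourier coefficient of $w^{-2N}R$ at $(a,b)$
is
\[
\hat\Phi(a,b)\,\hat k(qa+b-qD).
\]
It vanishes unless $0\le a\le D$ and $|b-q(D-a)|<2N$. Only finitely many
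pairs satisfy these conditions, and all of them have $b>-2N$. Thus $R$ is
a polynomial in $z$ and $w$. Since $|R|\le1$ on $G$, observation
\ref{obs1} gives $\|R\|_{V_{m,n}}\le1$.

Next we construct a functional to test its extensions. For $F$ continuous
on $\overline\D^2$, let
\[
J(F)=\int_\R F(U_t(z_0,1))\,e^{-i(qD+2N)t}k(t)\,dt .
\]
Then $|J(F)|\le\|F\|_\infty$, and
\[
J(z^aw^b)=z_0^a\,\hat k(qa+b-qD-2N).
\]
A monomial of weight at least $mn$ has $qa+b\ge n$. By hypothesis
$n-qD=q(2L+1)\ge4N$, so $J$ annihilates every such monomial. If
$F\in H^\infty(\D^2)$ agrees with $R$ on $V_{m,n}$, observation
\ref{obs2} shows that $J$ takes the same value on $F(rz,rw)$ and
$R(rz,rw)$ for $r<1$. Letting $r\to1$, we get $\|F\|_\infty\ge|J(R)|$.
Hence $C(m,n)\ge|J(R)|$.

Finally,
\[
J(R)=\iint\Phi(U_{s+t}(z_0,1))\,e^{-iqD(s+t)}\,k(s)k(t)\,ds\,dt .
\]
The factor in front of $k(s)k(t)$ has modulus at most $\Lambda_{m,L}$,
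and it equals $P(z_0)=\Lambda_{m,L}$ when $|s+t|<\pi$. By \eqref{tail},
the set $|s+t|\ge\pi$ has measure $\eta\le\frac{3\pi}2\,2^{-N}$ with
respect to $k(s)k(t)\,ds\,dt$. Therefore
\[
|J(R)|\ge(1-2\eta)\Lambda_{m,L}\ge(1-10\cdot2^{-N})\Lambda_{m,L}.
\qedhere
\]
\end{proof}

Taking $L=0$ and $N=\lfloor n/(4m)\rfloor$ gives the right inequality of
\eqref{gap} when $n\ge4m$. For $n<4m$ that inequality is trivial.

\begin{proof}[Proof of theorem \ref{thm:growth}]
Theorem \ref{thm:upper} gives $C(m,n)\le\Lambda_m$. For the other
inequality, take
\[
N=\lceil\log_2\Lambda_m\rceil,\qquad L=\lfloor2Nm/n\rfloor+1 .
\]
Then $N=O(\log\log m)$ and $4Nm/n\le2L+1\le4Nm/n+3$. In particular
$2L+1\le m$ once $m$ exceeds an absolute constant. Smaller values of $m$
can be absorbed in $A_0$. Proposition \ref{prop:lower} and \eqref{loss}
now give
\[
\Lambda_m-C(m,n)\le(\Lambda_m-\Lambda_{m,L})+10\cdot2^{-N}\Lambda_m
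\le\frac2\pi\log\Bigl(3+\frac{4Nm}n\Bigr)+13,
\]
and the theorem follows.
\end{proof}

\section{Proof of theorem \ref{thm:main}}\label{section:strict}

Only the left inequality of \eqref{gap} remains. The extension $Ef$ can
come close to $\Lambda_m$ only near the circles $z^m=-w^n$ in the torus.
We will see that it does so on at most half of each circle, and this
leaves room for a correction. The correction comes from the following
familiar use of outer functions.

\begin{lemma}\label{lemma:outer}
Let $S\subset\T$ have normalized Lebesgue measure at most $1/2$, and let
$M\ge1$ be an integer. There is $g\in H^\infty(\D)$ with
$|g(\lambda)|\le5^{4M}|\lambda|^M$ on $\D$ and $|g-1|\le1/4$ almost
everywhere on $S$.
\end{lemma}

\begin{proof}
Let
\[
\psi(\lambda)=\frac1{2\pi}\int_S
\frac{\zeta+\lambda}{\zeta-\lambda}\,|d\zeta|,\qquad s=4M\log5 .
\]
Then $\operatorname{Re}\psi\ge0$ on $\D$, $\operatorname{Re}\psi=1$
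almost everywhere on $S$, and $|\psi|\le3/4$ for $|\lambda|\le1/5$. By
Cauchy's estimates, the $k$-th Taylor coefficient of $e^{s\psi}$ has
modulus at most $5^{3M+k}$. So its Taylor polynomial $T$ of degree $M-1$
satisfies $|T|\le5^{4M}/4$ on $\overline\D$. The function
$g=1-Te^{-s\psi}$ is bounded by $5^{4M}$ and vanishes to order at least
$M$ at $0$. The Schwarz lemma gives the first estimate. The second holds
because $|e^{-s\psi}|=5^{-4M}$ almost everywhere on $S$.
\end{proof}

Assume that $m$ does not divide $n$, so that $m'\ge2$. We drop the
subscripts from $\Lambda_m$, $c_m$ and $\kappa_m$. Let
$\|f\|_{V_{m,n}}\le1$ and $F=Ef$. As in section \ref{section:upper}, for
almost every $w\in\T$ the radial limit $F(\cdot,w)$ is a polynomial of
degree less than $m$, bounded by $1$ at the roots of $z^m=w^n$.

Let $p_1,\dots,p_d$ be the maps \eqref{param} for the curve $z^m=-w^n$,
and put
\[
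S_j=\{\lambda\in\T:|F(p_j(\lambda))|>\Lambda-\kappa\}.
\]
The points $p_j(\lambda)$ and $p_j(e^{2\pi i/m'}\lambda)$ have the same
second coordinate, and their first coordinates are distinct midpoints. By
lemma \ref{lemma:lebesgue}(b), $S_j$ is disjoint from one of its
rotations, up to a null set. So it has measure at most $1/2$. Let $g_j$
be the function that lemma \ref{lemma:outer} gives for $S_j$ and
$M=2nm'$.

On the curve $z^m=-w^n$, with the origin removed, define $u$ by
\[
u(z,w)=\frac{F(z,w)\,g_j(\lambda)}{w^n}
\qquad\text{when }(z,w)=p_j(\lambda).
\]
Since $|\lambda|^M=|w|^{2n}$, we have $|u|\le5^{4M}\Lambda|w|^n$. For
$0\le a<m$ let
\[
Q_a(w)=\frac1m\sum_{\zeta^m=-w^n}u(\zeta,w)\zeta^{-a},\qquad0<|w|<1 .
\]
Here $|\zeta|^{-a}\le|w|^{-n}$. So $Q_a$ is bounded by $5^{4M}\Lambda$
and extends holomorphically to $\D$. Set
\[
H(z,w)=\frac{w^n-z^m}2\sum_{a=0}^{m-1}z^aQ_a(w),\qquad
A=5^{4M}m\Lambda .
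\]
Then $H$ vanishes on $V_{m,n}$, has degree less than $2m$ in $z$, and is
bounded by $A$. By Lagrange's formula, $H\circ p_j=(F\circ p_j)\,g_j$.

Choose $\delta>0$, depending only on $m$, so that
\[
\delta\Bigl(1+\frac{9m^2\Lambda^2}c\Bigr)\le\frac12,\qquad
2\delta\le\min\Bigl\{\frac\kappa2,\,
c\Bigl(\frac\kappa{2m\Lambda}\Bigr)^2\Bigr\},
\]
and let $\varepsilon=\delta/A^2$. We claim that the extension
$F-\varepsilon H$ of $f$ satisfies
\begin{equation}\label{improved}
|F-\varepsilon H|\le\Lambda-\frac\varepsilon{2\Lambda}.
\end{equation}
It suffices to check this for almost every $w\in\T$ and every $z\in\T$.
Fix a $w$ at which all the boundary relations above hold, and omit it
from the notation. Let $z_0$ be a root of $z_0^m=-w^n$ nearest to $z$,
and let $x=|z-z_0|$. By Bernstein's inequality,
\[
|F(z)-F(z_0)|\le m\Lambda x,\qquad|H(z)-H(z_0)|\le2mAx .
\]

Suppose first that $|F(z_0)|\le\Lambda-\kappa$. Using lemma
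\ref{lemma:lebesgue}(a) and comparing $x$ with $\kappa/(2m\Lambda)$, we
get
\[
|F(z)|\le\min\{\Lambda-cx^2,\ \Lambda-\kappa+m\Lambda x\}
\le\Lambda-2\delta .
\]
As $\varepsilon|H|\le\delta$, inequality \eqref{improved} follows.

Suppose instead that $|F(z_0)|>\Lambda-\kappa$. Then $|F(z_0)|>1$, and
$(z_0,w)=p_j(\lambda)$ for some $j$ and some $\lambda\in S_j$. Hence
\[
\operatorname{Re}\overline{F(z_0)}H(z_0)
=|F(z_0)|^2\operatorname{Re}g_j(\lambda)\ge\frac34,
\]
and so $\operatorname{Re}\overline{F(z)}H(z)\ge\frac34-3m\Lambda Ax$.
Lemma \ref{lemma:lebesgue}(a) gives $|F(z)|^2\le\Lambda^2-cx^2$.
Therefore
\begin{align*}
|F(z)-\varepsilon H(z)|^2
&\le\Lambda^2-cx^2-\frac32\varepsilon+6\varepsilon m\Lambda Ax
+\varepsilon^2A^2\\
&\le\Lambda^2-\frac32\varepsilon
+\varepsilon^2A^2\Bigl(1+\frac{9m^2\Lambda^2}c\Bigr)
\le\Lambda^2-\varepsilon,
\end{align*}
which again implies \eqref{improved}.

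The number $\varepsilon$ does not depend on $f$, and $M\le2mn$. Thus
\[
\Lambda-C(m,n)\ge\frac\varepsilon{2\Lambda}
=\frac{\delta}{2m^2\Lambda^3}\,5^{-8M}\ge\gamma_m5^{-16mn}
\]
with $\gamma_m=\delta/(2m^2\Lambda^3)$. \qed

\section{Proof of theorem \ref{thm:operator}}\label{section:operator}

We use two known theorems. The first is And\^o's inequality \cite{AN}: if
$T_1,T_2$ are commuting contractions and $F$ is a polynomial, then
$\|F(T_1,T_2)\|\le\sup_{\D^2}|F|$.

The second is Agler's interpolation theorem \cite[chapter 11]{AM}. Let
finitely many distinct points $(z_i,w_i)\in\D^2$ and values $y_i$ be
given. Call a positive definite matrix $[k_{ij}]$ \emph{admissible} if
$[(1-z_i\bar z_j)k_{ij}]$ and $[(1-w_i\bar w_j)k_{ij}]$ are positive
semi-definite. Then the values are taken by a function of norm at most
$K$ in $H^\infty(\D^2)$ if and only if $[(K^2-y_i\bar y_j)k_{ij}]$ is
positive semi-definite for every admissible matrix.

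Since $m$ and $n$ are coprime,
$V_{m,n}=\{(\lambda^n,\lambda^m):\lambda\in\D\}$. Let
$p\in\mathbb C[\lambda^m,\lambda^n]$ with $\sup_\D|p|\le1$. There is
$F\in H^\infty(\D^2)$ with $\|F\|_\infty\le C(m,n)$ and
$F(\lambda^n,\lambda^m)=p(\lambda)$. If $X^m$ and $X^n$ are contractions
and $r<1$, the Taylor series of $F$ converges absolutely at
$(r^nX^n,r^mX^m)$, and its sum is $p(rX)$. And\^o's inequality gives
$\|p(rX)\|\le C(m,n)$. Letting $r\to1$, we get $K\le C(m,n)$.

For the converse, keep the same $p$. Take distinct points
$\lambda_1,\dots,\lambda_s$ in $\D$ and a matrix $[k_{ij}]$ admissible
for the points $(\lambda_i^n,\lambda_i^m)$. On a Hilbert space with a
basis $e_1,\dots,e_s$ satisfying $\langle e_j,e_i\rangle=k_{ij}$, define
$X$ by $X^*e_j=\bar\lambda_je_j$. Admissibility says that $X^n$ and $X^m$
are contractions. So $\|p(X)\|\le K$, which means that
\[
\bigl[(K^2-p(\lambda_i)\overline{p(\lambda_j)})k_{ij}\bigr]\ge0 .
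\]
By Agler's theorem and Montel's theorem, $p$, regarded as a function on
$V_{m,n}$, has an extension of norm at most $K$.

Finally, any $f$ with $\|f\|_{V_{m,n}}\le1$ is a pointwise limit on
$V_{m,n}$ of polynomials bounded by $1$ on $V_{m,n}$. Indeed, one can
take sufficiently long Taylor polynomials of $r\,(Ef)(r^nz,r^mw)$ and let
$r\to1$. Another application of Montel's theorem gives $C(m,n)\le K$. The
last assertions follow from theorems \ref{thm:main} and
\ref{thm:growth}. \qed

\end{document}
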